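\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\amp}{\mathcal{A}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pw}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Simplified Models for Vector Boson Scattering --\\
Which Resonances Admit a\\ Crossing-Symmetric Unitarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simplified models describe new physics in vector boson scattering by a
finite set of resonances and anomalous couplings. Their amplitudes are
usually made unitary by a $K$- or $T$-matrix projection, which gives up
crossing symmetry. In the gaugeless limit with custodial symmetry, we
determine exactly which models are weak-coupling limits of amplitudes that
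are crossing symmetric, analytic, and within the unitarity bound in every
partial wave at every energy. Resonances of any spin and contact terms of
any order are allowed as input. Three conditions are necessary and
sufficient: no spin exceeds two, the contact terms have at most four
derivatives and obey the forward positivity bounds, and isoscalar spin-2
exchange dominates isotensor spin-2 exchange at every impact parameter.
An isoscalar tensor $f$ can be unitarized on its own. An isotensor tensor
$t$ cannot, whatever contact terms are added. A pair of them can if and only
if $M_f\le M_t$ and $\Gamma_f/M_f^3\ge\Gamma_t/M_t^3$. For every model that
meets the conditions we construct the amplitudes explicitly. They keep the
low-energy theorem and the Breit--Wigner line shapes.
\end{abstract}

\section{Introduction: unitarization of extended electroweak sectors}
\label{sec:intro}

The LHC has found a Higgs boson that agrees with the Standard Model (SM)
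within present errors, and it has observed vector boson scattering (VBS).
It is still open whether further states take part in the scattering of
longitudinal $W$ and $Z$ bosons. Searches for such states need signal
models. The simplified models of Alboteanu, Kilian and Reuter~\cite{AKR} and
of Reuter, Kilian and Sekulla~\cite{RKS} serve this purpose. They contain
resonances of definite spin and weak isospin together with anomalous quartic
couplings. Their tree amplitudes grow with energy, and each partial wave is
therefore projected onto the Argand circle with the $K$ matrix. The scheme
was later developed into the $T$-matrix prescription and applied to tensor
resonances and transverse modes~\cite{KORS1,KORS2,Brass}. As is pointed out
in~\cite{RKS}, the projection acts in one channel and breaks crossing
symmetry. The other standard schemes share this defect, cf.\ the
review~\cite{Salas}. Moreover, a projection accepts every input. It cannot
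tell whether a model is compatible with unitarity, crossing and analyticity
together.

Several necessary conditions for this are known. Forward dispersion
relations fix signs of quartic
couplings~\cite{PT,Adams,Distler,Vecchi,CCZ}. Causality limits the growth of
tree amplitudes at fixed momentum transfer to $s^2$ and constrains the sign
of that term in impact-parameter space~\cite{CEMZ,CMRS,HZ}. There is
numerical evidence that a massless spin-2 pole must be a flavor
singlet~\cite{HHRR}. Less is known in the opposite direction. At tree level,
vector and tensor exchange can be softened by heavy poles~\cite{AR,FPRS},
which preserves positivity but does not give nonlinear unitarity. Fully
unitary, crossing-symmetric amplitudes have been obtained by iteration for
massive particles~\cite{Atkinson,Kupsch,TZ}. They have also been obtained by
smearing dual amplitudes, with unitarity checked asymptotically and
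numerically~\cite{dRTWZ}. For a single scalar field, numerical bootstrap
studies connect the positivity bounds to the weak-coupling end of the
nonperturbative bounds~\cite{EGG,BGHK}. To our knowledge, none of these
results decides whether a given simplified model has a unitary,
crossing-symmetric and analytic completion.

The goal of this paper is to decide this for every model at weak coupling.
The necessary conditions follow from established dispersive methods. The
main new step is the proof that they are sufficient, including their
boundary, with nonlinear unitarity imposed on all partial waves at all
energies.

As in~\cite{RKS} we use the gaugeless limit with exact custodial symmetry.
The longitudinal bosons then form a massless triplet $w^\pm,z$. In terms of
$\amp(s,t,u)=\amp(w^+w^-\to zz)$, with $s+t+u=0$, the isospin amplitudes are
\begin{equation}
  \label{eq:iso}
  \begin{aligned}
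  T_0&=3\amp(s,t,u)+\amp(t,s,u)+\amp(u,s,t),\\
  T_1&=\amp(t,s,u)-\amp(u,s,t),\qquad T_2=\amp(t,s,u)+\amp(u,s,t).
  \end{aligned}
\end{equation}
With $t=-s(1-\cos\theta)/2$, their partial waves are
\begin{equation}
  a_{IJ}(s)=\frac{\pw{T_I}_J}{32\pi},\qquad
  \pw{X}_J=\frac12\int_{-1}^1 d\cos\theta\;P_J(\cos\theta)\,X .
\end{equation}
Only even $I+J$ occurs, which is understood from now on. We call an
amplitude \emph{admissible} if it has the following properties.
\begin{itemize}
\item \emph{Crossing.} One function $\amp(s,t,u)=\amp(s,u,t)$ describes all
  channels through Eq.~(\ref{eq:iso}).
\item \emph{Analyticity.} $\amp$ is analytic as long as none of $s,t,u$ lies
  on $[0,\infty)$. It takes conjugate values at conjugate points and has
  continuous boundary values. At each fixed $t\le0$, the $T_I$ are
  $O(|s|^{j})$ with some $j<2$.
\item \emph{Unitarity.} $\im a_{IJ}(s)\ge|a_{IJ}(s)|^2$ for all $I$, $J$ and
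  $s>0$. Every partial wave thus lies on or inside the Argand circle.
\end{itemize}

\section{Electroweak Resonances and Conditions for Their Unitarization}
\label{sec:models}

We first write down the most general simplified model. Let $U_I(s,t,u)$
describe exchange with isospin $I$ in the $s$ channel, with
$U_I(s,u,t)=(-1)^IU_I(s,t,u)$. Adding the crossed channels gives
\begin{equation}
  \amp[U]=\tfrac13(U_0-U_2)(s,t,u)+\tfrac12(U_1+U_2)(t,s,u)
  +\tfrac12(U_1+U_2)(u,s,t).
\end{equation}
The corresponding isospin amplitudes are
\begin{equation}
  \label{eq:cross}
  T_I=U_I(s,t,u)+\sum_{I'}\mathsf C_{II'}
  \bigl[U_{I'}(t,s,u)+(-1)^IU_{I'}(u,s,t)\bigr],\quad
  \mathsf C=\frac16\begin{pmatrix}2&6&10\\2&3&-5\\2&-3&1\end{pmatrix}.
\end{equation}
A model contains finitely many resonances $k$, with isospin $I_k$, spin
$J_k$, mass $M_k>0$ and strength $\gamma_k>0$. Its amplitude is
\begin{align}
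  \label{eq:tree}
  \amp^\tree&=\frac{s}{v^2}+\frac{8\alpha_5s^2+4\alpha_4(t^2+u^2)}{v^4}
  +p(s,t,u)+\amp[U],\\
  \label{eq:res}
  U_I&=\sum_{k:\,I_k=I}\frac{\gamma_k\,s^2}{M_k^2-s}
  \left(\frac{s}{M_k^2}\right)^{\max(J_k-2,\,0)}
  P_{J_k}\!\left(\frac{t-u}{s}\right).
\end{align}
Here $p$ is a real polynomial, symmetric in $t$ and $u$, whose terms have
degree three or higher. The first term of Eq.~(\ref{eq:tree}) is the
low-energy theorem. The Higgs boson is one of the scalar isoscalars, with
$\gamma=3g_h^2/v^2$. The partial width of a resonance into Goldstone pairs
is
\begin{equation}
  \Gamma_k=\frac{\gamma_kM_k^3}{32\pi(2J_k+1)} .
\end{equation}

Note that $\alpha_4$ and $\alpha_5$ denote the contact terms that remain
when the poles are written as in Eq.~(\ref{eq:res}). The anomalous couplings
seen at low energy receive additional shifts $\Delta\alpha_i$ from the
poles. The following table gives these shifts for the five resonances
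of~\cite{RKS}, in units of $16\pi\Gamma v^4/M^5$. Its last two rows are the
contact terms needed to reproduce the shifts quoted there.
\begin{equation*}
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l|ccccc}
    \hline
    \text{Resonance}&\sigma&\phi&\rho&f&t\\
    (I,J)&(0,0)&(2,0)&(1,1)&(0,2)&(2,2)\\
    \hline
    \Delta\alpha_4&0&\frac14&\frac34&\frac52&-\frac54\\
    \Delta\alpha_5&\frac1{12}&-\frac1{12}&-\frac34&-\frac56&\frac{55}{12}\\
    \hline
    \alpha_4&0&0&0&0&\frac58\\
    \alpha_5&0&0&0&\frac5{24}&-\frac5{24}\\
    \hline
  \end{array}
\end{equation*}

Next we have to say what it means to unitarize a model. A tree amplitude is
the leading term in an overall coupling strength $\epsilon$, and a
unitarization should leave that term unchanged. The $K$ matrix does so wave
by wave, since it maps $\epsilon a$ to $\epsilon a/(1-i\epsilon a)$. We call
a model \emph{unitarizable} if there are admissible amplitudes
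$\amp_\epsilon$, for all small $\epsilon>0$, such that
\begin{equation}
  \label{eq:match}
  \lim_{\epsilon\to0}\epsilon^{-1}\amp_\epsilon=\amp^\tree .
\end{equation}
The limit is to be uniform on every bounded set of $(s,t)$, boundary values
included, that stays a finite distance from the poles. In other words, the
model is accurate to any given precision up to any given energy once the
coupling is weak enough. A similar limit is used in~\cite{BGHK}. We do not
require smoothness in $\epsilon$, and we impose no high-energy bound on the
limit itself.

Our result is the following. The sums over $f$ and $t$ run over the spin-2
resonances with $I=0$ and $I=2$, and $K_0$ is the modified Bessel function.
\begin{center}
\fbox{\parbox{0.93\textwidth}{%
The model (\ref{eq:tree}) is unitarizable if and only if
\begin{itemize}
\item[(a)] all resonances have $J_k\le2$, and $p=0$;
\item[(b)] $\alpha_4\ge0$ and $\alpha_4+\alpha_5\ge0$;
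\item[(c)] $\displaystyle\sum_f\gamma_fK_0(M_fb)\;\ge\;
  \sum_t\gamma_tK_0(M_tb)$ \quad for all $b>0$.
\end{itemize}}}
\end{center}
When the conditions hold, each $\amp_\epsilon$ can be chosen bounded and
consistent with the low-energy theorem,
\begin{equation}
  \label{eq:let}
  \amp_\epsilon=\epsilon\,\frac{s}{v^2}+O(E^4\log E),\qquad
  E^2=\max(|s|,|t|,|u|)\to0 .
\end{equation}
If the masses are distinct, we can also prescribe any total widths
$\Gamma_k^{\rm tot}\ge\Gamma_k$ and obtain the Breit--Wigner shapes
\begin{equation}
  \label{eq:bw}
  \lim_{\epsilon\to0}a_{IJ}(M_k^2+\epsilon y)
  =\delta_{II_k}\delta_{JJ_k}\,
  \frac{M_k\Gamma_k}{-y-iM_k\Gamma_k^{\rm tot}} .
\end{equation}
This includes elastic resonances, which traverse the full Argand circle.
Necessity is proved in Sec.~\ref{sec:nec}. Sufficiency and
Eqs.~(\ref{eq:let}) and~(\ref{eq:bw}) are proved in Secs.~\ref{sec:poles}
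and~\ref{sec:unit}.

All contact terms in the table obey (b). Hence $\sigma$, $\phi$, $\rho$ and
$f$ are unitarizable, separately or in any combination. The isotensor $t$
violates (c). No scalar, vector or contact term repairs this, although a
large $\alpha_4$ would bring its low-energy couplings inside the forward
positivity bounds. For one $f$ and one $t$, the limits $b\to\infty$ and
$b\to0$ of (c) give
\begin{equation}
  \label{eq:pair}
  M_f\le M_t,\qquad\frac{\Gamma_f}{M_f^3}\ge\frac{\Gamma_t}{M_t^3}.
\end{equation}
These two inequalities in turn imply (c), because $K_0$ is positive and
decreasing. In terms of the couplings of~\cite{RKS}, the second one reads
$g_t^2\le6g_f^2$. The tensor multiplet $X$ of~\cite{KORS2}, a $(1,1)$ of
$SU(2)_L\times SU(2)_R$, also fails on its own. Its projector
$\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})
-\frac14\delta_{ab}\delta_{cd}$, restricted to the three Goldstone bosons,
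describes a degenerate pair with $\gamma_f=\gamma_t/4$.

\section{Vector Boson Scattering at High Energy and Analyticity}
\label{sec:nec}

In this section we assume that the model is unitarizable and derive
(a)--(c). We use the arc integrals of~\cite{Arcs} and the impact-parameter
positivity of~\cite{CMRS}. Only analyticity in $s$ at fixed $t\le0$ is
needed. The relevant elastic amplitudes are
\begin{equation}
  \begin{aligned}
  F_1&=\amp(w^+z\to w^+z)=\amp(t,s,u)=\tfrac12(T_1+T_2),\\
  F_2&=\amp(zz\to zz)=\tfrac13(T_0+2T_2).
  \end{aligned}
\end{equation}
Set $t=-q^2$ and $\nu=(s-u)/2$, and let $X$ be a real linear combination of
the $T_I$ of an admissible amplitude. For $n\ge2$, Cauchy's theorem in the
upper half plane gives
\begin{equation}
  \label{eq:arc}
  \II_n[X](R,q)\equiv\frac1\pi\re\int_0^\pi d\varphi\,
  \frac{X}{\nu^n}\bigg|_{\nu=Re^{i\varphi}}
  =\frac1\pi\int_{|\nu|>R}\frac{d\nu}{\nu^{n+1}}\,\im X(\nu+i0).
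\end{equation}
We take $R\ge q^2/2$, so that the last integral runs over the physical
regions of the $s$ and $u$ channels. We also take $R$ so large that the
circle $|\nu|=R$ encloses all poles of the model. By Eq.~(\ref{eq:match}),
$\epsilon^{-1}\II_n$ then tends to the coefficient of $\nu^n$ in the
large-$\nu$ expansion of $X^\tree$. This coefficient does not depend on $R$.

Each $\im T_I$ is continuous and has non-negative Legendre coefficients. Its
Legendre series therefore converges absolutely, and
$|\im T_I(s,t)|\le\im T_I(s,0)$ in the physical region. On both cuts,
$|\im X|$ is thus at most a constant times the forward value of
$\im(F_1+F_2)$ at the squared energy $|\nu|+q^2/2\le2|\nu|$. It follows that
\begin{equation}
  \bigl|\II_n[X](R,q)\bigr|\le\text{const}\times R^{2-n}\,\II_2[F_1+F_2](R,0).
\end{equation}
We divide by $\epsilon$, let $\epsilon\to0$, and then let $R\to\infty$. All
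coefficients of $\nu^n$ with $n\ge3$ in $X^\tree$ must vanish for $t\le0$.
Since they are rational in $t$, they vanish identically.

If $J\ge3$ were the highest spin at some mass $M$ and isospin $I$, the
coefficient of $\nu^J$ in $T_I(t,s,u)$ would have a pole at $t=M^2$. Hence
all spins are at most two. The exchange terms then grow at most like
$\nu^2$, and so must $p$. Write $p=\sum_jp_j(s)(tu)^j$. The growth of
$p(t,s,u)$ at fixed $t$ excludes $j\ge2$. The growth of
$p(s,t,u)=p_0(s)-t(s+t)p_1(s)$ requires $\deg p_0\le2$ and $\deg p_1\le1$.
Only $p=c_3\,stu$ is left. The coefficients of $\nu^2$ in $F_1^\tree$ and
$F_2^\tree$ are then
\begin{align}
  \label{eq:C1}
  C_1(q)&=\frac{8\alpha_4}{v^4}+c_3q^2
  +\sum_f\frac{2\gamma_f}{M_f^2+q^2}-\sum_t\frac{2\gamma_t}{M_t^2+q^2},\\
  C_2(q)&=\frac{16(\alpha_4+\alpha_5)}{v^4}+3c_3q^2
  +\sum_f\frac{2\gamma_f}{M_f^2+q^2}+\sum_t\frac{4\gamma_t}{M_t^2+q^2}.
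\end{align}

We now show that both are positive-definite functions of
$\vec q\in\mathbb R^2$. Each $F_i$ is even in $\nu$, and
$\im F_i=\sum_Jf_J(s)P_J(\cos\theta)$ with $f_J\ge0$. We compare
\begin{align}
  \label{eq:I2}
  \II_2[F_i](R,q)&=\frac2\pi\int_{R+q^2/2}^\infty\frac{ds}{(s-q^2/2)^3}
  \sum_Jf_J(s)\,P_J\!\left(1-\frac{2q^2}{s}\right),\\
  \tilde\II(R,q)&\equiv\frac2\pi\int_R^\infty\frac{ds}{s^3}
  \sum_Jf_J(s)\,J_0\!\left(\frac{2Jq}{\sqrt s}\right).
\end{align}
The function $\tilde\II$ is positive definite, because the Bessel function
$J_0$ is an average of plane waves. At fixed $q$ and $s\to\infty$, the
difference between $P_J$ and $J_0$ in these formulae tends to zero uniformly
in $J$. For bounded $J\theta$ this follows from Laplace's integral
$P_J=\pi^{-1}\int_0^\pi(\cos\theta+i\sin\theta\cos\varphi)^Jd\varphi$. For
large $J\theta$ both functions are $O((J\theta)^{-1/2})$, where we use
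Bernstein's bound $|P_J(\cos\theta)|^2\le2/(\pi J\sin\theta)$~\cite{Szego}.
Therefore
\begin{equation}
  \bigl|\II_2(R,q)-\tilde\II(R,q)\bigr|\le\omega\,\II_2(R,0)
  +\bigl[\II_2(R,0)-\II_2(R+q^2/2,0)\bigr],
\end{equation}
where $\omega$ depends only on $R$ and $q$ and vanishes for $R\to\infty$.
After division by $\epsilon$, the square bracket vanishes for
$\epsilon\to0$, since both of its terms have the limit $C_i(0)$. On any
finite set of momenta, $C_i$ is thus approximated arbitrarily well by
positive-definite functions. Hence it is positive definite itself.

By Bochner's theorem, a continuous positive-definite function is bounded and
is the Fourier transform of a non-negative measure. Boundedness gives
$c_3=0$, which completes (a). The measure that belongs to $C_1$ is
\begin{equation}
  \frac{8\alpha_4}{v^4}\,\delta^2(\vec b)+\frac1\pi
  \Bigl[\sum_f\gamma_fK_0(M_fb)-\sum_t\gamma_tK_0(M_tb)\Bigr].
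\end{equation}
This gives $\alpha_4\ge0$ and (c). The $\delta$ term in the measure of $C_2$
gives $\alpha_4+\alpha_5\ge0$, and necessity is proved.

Physically, (c) says that tensor exchange causes no time advance, in the
sense of~\cite{CEMZ}, in elastic $w^+z$ scattering. One might be tempted to
demand the same in each isospin eigenchannel. For a degenerate pair,
Eq.~(\ref{eq:cross}) with $I=1$ would then require $2\gamma_f\ge5\gamma_t$.
The construction below shows that this stronger inequality does not follow
from crossing, analyticity and unitarity.

The failure of the isotensor can also be quantified at finite coupling. For
every admissible amplitude, Eq.~(\ref{eq:I2}) implies
$\II_2[F_1](R,q)\le\zeta\,\II_2[F_1](R,0)$ with $\zeta=(1+q^2/2R)^3$.
Consider a model that obeys (a) and whose only tensor is one $t$. Suppose
that $|F_1-F_1^\tree|\le\Delta R^2$ on the two arcs with $q=0$ and $q=M_t$.
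Since $C_1(M_t)=C_1(0)+\gamma_t/M_t^2$, we find
\begin{equation}
  \label{eq:finite}
  (1+\zeta)\,\Delta\ \ge\ \frac{\gamma_t}{M_t^2}-(\zeta-1)\,C_1(0),
  \qquad\zeta=\left(1+\frac{M_t^2}{2R}\right)^3 .
\end{equation}
For large $R$ the lower bound on $\Delta$ tends to $\gamma_t/2M_t^2$. This
is one quarter of the forward isotensor exchange term in Eq.~(\ref{eq:C1}),
however small the coupling is.

\section{Heavy Poles and Translation into Bounded Amplitudes}
\label{sec:poles}

From here on we assume (a)--(c). In this section we remove the growth of the
model at tree level. The device is to multiply an exchange term by a heavy
pole in the crossed channel, as in~\cite{AR,FPRS}. We have to arrange this
so that no growth is left and all three isospin channels stay positive, up
to the boundary of (c).

We use $m$ for a squared mass and abbreviate
\begin{equation}
  \label{eq:dh}
  d_m(s)=\frac1{m-s},\qquad h_m(s)=\frac{s^2}{m-s}=m^2d_m(s)-m-s .
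\end{equation}
The partial waves of a crossed-channel pole are Legendre functions of the
second kind. With $\cosh\xi=1+2m/s$, Heine's integral~\cite{WW} gives
\begin{equation}
  \label{eq:heine}
  \QQ_J(m,s)\equiv\pw{d_m(t)}_J=\frac2sQ_J(\cosh\xi)
  =\frac2s\int_0^\infty\frac{d\psi}{(\cosh\xi+\sinh\xi\cosh\psi)^{J+1}} .
\end{equation}
A pole in $u$ gives an extra factor $(-1)^J$. The expression
$e^{-\xi}(\cosh\xi+\sinh\xi\cosh\psi)$ increases with $\xi$, so that
\begin{equation}
  \label{eq:decay}
  0<\QQ_J(m',s)\le e^{-(J+1)(\xi'-\xi)}\,\QQ_J(m,s)\qquad\text{for }m'>m .
\end{equation}

By a \emph{pole sum} we mean a finite real linear combination of $1$,
$d_m(s)$, $d_m(s)d_{m'}(t)$ and their images under permutations of $s,t,u$,
written symmetrically in $t$ and $u$. The coefficient of $d_m(s)$ in its
isospin amplitude $T_I$ has the form
\begin{equation}
  \label{eq:S}
  S_{I,m}=c+\sum_{m'}c_{m'}\bigl[d_{m'}(t)+(-1)^Id_{m'}(u)\bigr].
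\end{equation}
We refer to its value at $s=m$ as the residue. A pole sum is \emph{positive}
if each residue either is a non-negative constant or has strictly positive
partial waves for all $J$ with $I+J$ even.

We will construct positive pole sums $\RR=s/v^2+O(E^4)$ that approximate
$\amp^\tree$ arbitrarily well on any given bounded set away from its poles.
Their residues at the $M_k^2$ will approximate those of the model uniformly
in the angle. The parameters are a small number $\eta>0$ and two large
squared masses $x_1\ll x_2$, chosen in this order.

We begin by transferring (c) from the impact-parameter plane to partial
waves. Suppose that the model contains a tensor, and hence by (c) an $f$.
Define
\begin{equation}
  L_0=(1+\eta)\sum_f\gamma_f\,d_{M_f^2},\qquad
  L_2=\sum_t\gamma_t\,d_{M_t^2}.
\end{equation}
We claim that for sufficiently large $s$
\begin{equation}
  \label{eq:sphere}
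  \pw{L_0(t)-L_2(t)}_J>0\qquad\text{for all }J\ge0 .
\end{equation}
Otherwise the inequality fails along a sequence of pairs $(s,J)$ with
$s\to\infty$ and $2(J+1)/\sqrt s\to b\in[0,\infty]$. For $m=M^2$ we have
$\sqrt s\,\xi\to2M$. There are three cases.
\begin{itemize}
\item If $0<b<\infty$, the integrand in Eq.~(\ref{eq:heine}) tends to
  $e^{-Mb\cosh\psi}$. It is dominated by $[1+(J+1)\xi\cosh\psi]^{-1}$, so
  $Q_J\to K_0(Mb)$. By (c) and $\eta>0$, the combination in
  Eq.~(\ref{eq:sphere}) is eventually positive.
\item If $b=0$, the integrand tends to one, and $Q_J\to\infty$ by Fatou's
  lemma. The difference $d_m(t)-d_{m'}(t)$ has a fixed sign and $|P_J|\le1$.
  Hence the $Q_J$ of two masses differ by no more than their $Q_0$ do, which
  is at most $|\log(M/M')|$. Their ratios thus tend to one. The eventual
  sign is that of $(1+\eta)\sum\gamma_f-\sum\gamma_t$, which is positive by
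  (c) at small impact parameter.
\item If $b=\infty$, Eq.~(\ref{eq:decay}) shows that the lightest tensor
  mass dominates. At that mass, (c) at large impact parameter gives
  $\gamma_f\ge\gamma_t$, where an absent state counts as zero. The
  coefficient $(1+\eta)\gamma_f-\gamma_t$ is therefore positive.
\end{itemize}
Each case is a contradiction, which proves Eq.~(\ref{eq:sphere}).

The first step of the construction removes the quadratic growth. The contact
terms in Eq.~(\ref{eq:tree}) equal $\amp[U]$ with
\begin{equation}
  U_0=\frac{24(\alpha_4+\alpha_5)}{v^4}\,s^2,\qquad
  U_1=\frac{8\alpha_4}{v^4}\,s(t-u),\qquad U_2=0 .
\end{equation}
We multiply these functions by $x_1/(x_1-s)$. By (b), this produces a scalar
and a vector at $s=x_1$ with non-negative strengths. The numerator of a
tensor in Eq.~(\ref{eq:res}) is $s^2P_2=3(t^2+u^2)-2s^2$. We set
$H=x_1h_{x_1}$ and replace all tensor terms by
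\begin{equation}
  \label{eq:tensor}
  \begin{aligned}
  U_I&=L_I(s)\,\bigl[3H(t)+3H(u)-2s^2\bigr],\qquad I=0,2,\\
  U_1&=3L_2(s)\,\bigl[H(t)-H(u)+s(t-u)\bigr].
  \end{aligned}
\end{equation}
For $x_1\to\infty$ we have $H(t)\to t^2$, and the new isovector term
disappears because $t^2-u^2=-s(t-u)$. Finally, for each tensor we add a
scalar of the same mass and isospin and a vector of the same mass. Both have
the form~(\ref{eq:res}) with $\gamma=\eta/v^2$.

We check the residues of Eq.~(\ref{eq:tensor}). At a tensor mass $m$, its
waves with $J\ge2$ are positive multiples of
$\pw{H(t)}_J=x_1^3\QQ_J(x_1,m)>0$. Its $S$ and $P$ waves vanish for
$x_1\to\infty$. For large $x_1$, the added scalar and vector make these two
waves strictly positive. At $s=x_1$, the crossed terms in
Eq.~(\ref{eq:cross}) have the residues
$3x_1^3[\ell_I(t)+(-1)^I\ell_I(u)]$, where
\begin{equation}
  \begin{pmatrix}\ell_0\\ \ell_1\\ \ell_2\end{pmatrix}
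  =\mathsf C\begin{pmatrix}L_0\\L_2\\L_2\end{pmatrix}
  =\frac13\begin{pmatrix}L_0+8L_2\\L_0-L_2\\L_0-L_2\end{pmatrix}.
\end{equation}
By Eq.~(\ref{eq:sphere}), all their partial waves are strictly positive for
large $x_1$. This is the purpose of the isovector term in
Eq.~(\ref{eq:tensor}). Without it we would have $\ell_1=(2L_0-5L_2)/6$, and
the boundary of (c) could not be reached.

The second step removes the linear growth. Using Eq.~(\ref{eq:dh}) and
$sd_m(s)=md_m(s)-1$, the amplitude obtained so far takes the form
\begin{equation}
  \label{eq:linear}
  \text{pole sum}+c_1s+\amp[U],\qquad
  U_1=\sum_m\lambda_m\,d_m(s)\,(t-u),\quad U_0=U_2=0 .
\end{equation}
A vector contributes $\gamma m>0$ to $\lambda_m$. A negative $\lambda_m$ can
occur only at the mass of an isotensor $t$, through Eq.~(\ref{eq:tensor}).
For each $m$ in the sum we add
\begin{equation}
  \label{eq:soft}
  \begin{aligned}
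  U_0&=3|\lambda_m|\,d_m(s)\,\bigl[h_{x_2}(t)+h_{x_2}(u)\bigr],\\
  U_1&=\lambda_m\,d_m(s)\,\bigl[h_{x_2}(t)-h_{x_2}(u)\bigr].
  \end{aligned}
\end{equation}
By Eq.~(\ref{eq:dh}), this cancels $\amp[U]$ in Eq.~(\ref{eq:linear}) and
leaves a pole sum. To cancel $c_1s$ we add one scalar at $s=x_2$. For
$c_1\ge0$ we take $U_0=3c_1h_{x_2}(s)$, and for $c_1<0$ we take
$U_2=\frac65|c_1|h_{x_2}(s)$. In both cases the added amplitude is $-c_1s$
plus a pole sum. The total is a pole sum $\RR$.

Again we check the residues. At $s=x_2$, Eq.~(\ref{eq:soft}) contributes
$x_2^2[d_m(t)+(-1)^Id_m(u)]$ times the $I$th component of
\begin{equation}
  \mathsf C\begin{pmatrix}3|\lambda_m|\\ \lambda_m\\0\end{pmatrix}
  =\begin{pmatrix}|\lambda_m|+\lambda_m\\|\lambda_m|+\lambda_m/2\\
  |\lambda_m|-\lambda_m/2\end{pmatrix},
\end{equation}
which is non-negative. Now consider $s=m$ with $\lambda_m\ne0$. The new
isoscalar term has a positive $S$ wave, because $h_{x_2}(t)>0$ for $t<0$. Its
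higher waves are positive by Eq.~(\ref{eq:heine}). The isovector $P$ wave
was strictly positive and changes only by $O(1/x_2)$. The isovector waves
with $J\ge3$ receive $2\lambda_mx_2^2\QQ_J(x_2,m)$. For $\lambda_m>0$ this
makes them strictly positive. For $\lambda_m<0$ they already contain
$6\gamma_tx_1^3\QQ_J(x_1,m)$ from Eq.~(\ref{eq:tensor}). That term dominates
for large $x_2$, since Eq.~(\ref{eq:decay}) gives
\begin{equation}
  \frac{x_2^2\,\QQ_J(x_2,m)}{\QQ_J(x_1,m)}=O(x_2^{-2})
  \qquad\text{uniformly in }J\ge3 .
\end{equation}
So $\RR$ is positive.

Every modification is $O(E^4)$ at low energy. The additions of the second
step vanish for $x_2\to\infty$, because $c_1$ and the $\lambda_m$ do not
depend on $x_2$. The changes of the first step vanish for $x_1\to\infty$
followed by $\eta\to0$. Both statements hold uniformly on bounded sets away
from the poles, and also for the residues at the $M_k^2$. Hence $\RR$ has
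all the announced properties.

\section{Finite Widths and Unitarity at All Energies}
\label{sec:unit}

We now turn an arbitrary positive pole sum $\RR=s/v^2+O(E^4)$ into
admissible amplitudes. Each pole is spread into a short cut, an idea used
for dual amplitudes in~\cite{Martin,dRTWZ}. Away from these cuts the partial
waves would still be real. We therefore add a small continuum whose
absorptive part dominates their squares. The use of positive double spectral
functions for such a purpose goes back to~\cite{Atkinson}, cf.\
also~\cite{Kupsch}. Masses are measured in a fixed arbitrary unit.

We start with the continuum. For $n=1,2$ let
\begin{equation}
  \tau(s)=\frac{s}{1+s},\qquad
  \varrho_n(s)=\frac{\tau(s)^n}{\sqrt{1+s}},\qquad
  G_n(s)=\frac1\pi\int_0^\infty\frac{\varrho_n(m)\,dm}{m-s},
\end{equation}
and $\hat G_n=G_n-G_n(0)$. For $\im s\ge0$ the contour can be rotated to the
negative imaginary axis, where $|m-s|\ge\max(|m|,|s|)$. This shows that the
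$G_n$ are continuous up to the cut and bounded by
$\text{const}\times(1+|s|)^{-1/2}$. For $s\to0$ it gives
$\hat G_1=O(s\log s)$ and $\hat G_2=G_2'(0)s+O(s^2\log s)$. In particular,
$|\hat G_2(s)|\le\text{const}\times\tau(|s|)$ everywhere. We define
\begin{equation}
  \label{eq:B}
  \begin{aligned}
  B(s,t,u)&=\beta(s,t)+\beta(s,u)
  +c_B\bigl[\hat G_2(s)+\hat G_2(t)+\hat G_2(u)\bigr],\\
  \beta(s,t)&=\hat G_1(s)\hat G_2(t)+\hat G_2(s)\hat G_1(t).
  \end{aligned}
\end{equation}
This amplitude is bounded. It is $O(E^4\log E)$ at low energy, because the
linear terms cancel by $s+t+u=0$. From Eq.~(\ref{eq:iso}), its isospin
amplitudes $T_I^B$ obey
\begin{equation}
  \im\pw{T_I^B}_J=2e_I\Bigl[\varrho_1(s)\,\langle\hat G_2(t)\rangle_J
  +\varrho_2(s)\,\langle\hat G_1(t)\rangle_J\Bigr]
  +e_I'\,c_B\,\varrho_2(s)\,\delta_{J0},
\end{equation}
with $e=(4,1,1)$ and $e'=(5,0,2)$. For $J\ge1$ the projections are positive,
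\begin{equation}
  g^{(n)}_J(s)\equiv\langle\hat G_n(t)\rangle_J
  =\frac1\pi\int_0^\infty dm\,\varrho_n(m)\,\QQ_J(m,s)>0 .
\end{equation}
For $J=0$ the modulus of the square bracket is at most a constant times
$\varrho_2(s)$. We fix $c_B$ large enough to overcome it, and obtain for all
$I$, $J$ and $s>0$
\begin{equation}
  \label{eq:ImB}
  \im\pw{T_I^B}_J\ge\varrho_1(s)\,N_J(s),\qquad
  N_0=\tau,\quad N_J=g_J^{(2)}+\tau\,g_J^{(1)}\quad(J\ge1).
\end{equation}

We add $\eta'B$ to $\RR$, with a small $\eta'>0$. The sum is a polynomial in
the decaying functions $d_m$ and $G_n$. Its constant term $c_0$ must be
removed, since it would leave a real $S$ wave at infinite energy. For this
we use a third large squared mass $x_3$, the function
$\bar d(s)=x_3/(x_3-s)$, and
\begin{equation}
  W=\bar d(s)\bar d(t)+\bar d(t)\bar d(u)+\bar d(u)\bar d(s)
  -\kappa\,\bigl[\bar d(s)+\bar d(t)+\bar d(u)\bigr].
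\end{equation}
This is the $stu$-pole amplitude of~\cite{CHVD} with part of its $S$ wave
subtracted. Its isospin amplitudes are $(5W,0,2W)$. The coefficient of
$\bar d(s)$ is $\bar d(t)+\bar d(u)-\kappa$. At $s=x_3$ it has the $S$ wave
$2\log2-\kappa$ and strictly positive higher even waves. At the origin,
$W(0)=3-3\kappa$. We choose $\kappa=0$ if $c_0\ge0$, and $\kappa=4/3<2\log2$
if $c_0<0$. Then $c_0/W(0)\ge0$, and
\begin{equation}
  \RR'=\RR+c_0\left[\frac{W}{W(0)}-1\right]
\end{equation}
is again a positive pole sum. Since $W$ is fully symmetric,
$\RR'-\RR=O(E^4/x_3^2)$. The sum $\RR'+\eta'B$ has no constant term.

Next we introduce the widths. For each pole $m$ of $\RR'$, let $\bar r_m$ be
the largest of the numbers $\pw{S_{I,m}}_J/32\pi$ at $s=m$. Choose any
$\Omega_m>\bar r_m$. Let $\chi(y)$ be the even function that equals one for
$|y|\le\delta$, vanishes for $|y|\ge2\delta$, and is linear in between. We
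call the interval $|s-m|\le2\delta$ the window of the pole, and the interval
$|s-m|\le\delta$ its core. We take $\delta$ so small that the windows are
disjoint and each lies above $m/2$. The dressed propagator is
\begin{equation}
  \label{eq:D}
  D_m(s)=\frac{1}{m-s-\epsilon\,\Sigma_m(s)},\qquad
  \Sigma_m(s)=\frac{\Omega_ms^2}{\pi m^2}\int\frac{\chi(m'-m)\,dm'}{m'-s},
\end{equation}
and the unitarized amplitude is
\begin{equation}
  \label{eq:final}
  \amp_\epsilon=\epsilon\,\Bigl[\,\RR'\big|_{d_m\to D_m}+\eta'B\,\Bigr].
\end{equation}
The replacement is made in all three variables, so crossing symmetry is
exact.

To check analyticity, we use Eq.~(\ref{eq:dh}) to write
\begin{equation}
  \frac1{D_m(s)}=\text{real constant}-Z_ms
  -\frac{\epsilon\,\Omega_m}{\pi m^2}\int\frac{m'^2\chi(m'-m)\,dm'}{m'-s},
  \qquad Z_m=1-\frac{3\epsilon\,\delta\,\Omega_m}{\pi m^2}.
\end{equation}
For small $\epsilon$ we have $Z_m\ge\frac12$. Then $\im(1/D_m)<0$ in the
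upper half plane, so $D_m$ has no complex poles on the physical sheet. On
the core,
\begin{equation}
  \label{eq:ImD}
  \im D_m=\epsilon\,\Omega_m\,(s/m)^2\,|D_m|^2 ,
\end{equation}
and $1/D_m$ does not vanish there. Since $\chi$ is Lipschitz, $\Sigma_m$ is
continuous up to the cut, and it is $O(1+|s|)$. For $|s-m|\ge\delta$ and
small $\epsilon$, this gives $|D_m|\le\text{const}/(1+|s|)$ with a constant
independent of $\epsilon$. Cauchy's formula now yields
$D_m=\int d\mu_m(m')\,d_{m'}$. The measure $\mu_m$ is positive, is supported
in the window, and has total weight $1/Z_m\in[1,2]$. Hence $\amp_\epsilon$
is bounded and has the required analyticity. Near the origin,
$D_m=d_m+O(\epsilon s^2)$, which proves Eq.~(\ref{eq:let}).

It remains to prove unitarity. For $s$ in the window of $m$, the terms that
contain $D_m(s)$ contribute $\epsilon D_m(s)\,r_{IJ}(s)$ to $a_{IJ}$. Here
$32\pi r_{IJ}(s)$ is the real projection of Eq.~(\ref{eq:S}) with
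$d_{m'}\to D_{m'}$. For $\delta,\epsilon\to0$ it tends to the partial wave
of the original residue, uniformly in $J$ and over the window. We claim that
for small $\delta$ and $\epsilon$, and for some fixed $\vartheta>0$,
\begin{equation}
  \label{eq:r}
  0\le(1+\vartheta)\,r_{IJ}(s)\le\Omega_m\,(s/m)^2
  \qquad\text{for all }I,J .
\end{equation}
The upper bound follows from $\Omega_m>\bar r_m$. The lower bound is
immediate if the residue is constant. Otherwise let $m_*$ be the smallest
$m'$ with $c_{m'}\ne0$ in Eq.~(\ref{eq:S}). Positivity at large $J$ and
Eq.~(\ref{eq:decay}) force $c_{m_*}>0$. For every heavier $m'$,
\begin{equation}
  \frac{\pw{D_{m'}(t)}_J}{\pw{D_{m_*}(t)}_J}
  \le\frac{2\,\QQ_J(m'-2\delta,s)}{\QQ_J(m_*+2\delta,s)} .
\end{equation}
This ratio falls exponentially with $J$, uniformly in small $\delta$ and
$\epsilon$. So $r_{IJ}>0$ above some $J_*$ that is independent of these two
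parameters. The finitely many waves up to $J_*$ remain positive by
continuity. This proves Eq.~(\ref{eq:r}), and we now keep $\delta$ fixed.

We split the partial waves as
\begin{equation}
  a_{IJ}=\epsilon\,(D_m\,r_{IJ}+n_{IJ})\quad\text{on the core of }m,\qquad
  a_{IJ}=\epsilon\,n_{IJ}\quad\text{outside all cores}.
\end{equation}
The imaginary part of $n_{IJ}$ comes from $B$ and from the outer parts of
the windows. The second contribution is non-negative by Eq.~(\ref{eq:r}).
With Eq.~(\ref{eq:ImB}) we therefore have
\begin{equation}
  \label{eq:Imn}
  \im n_{IJ}\ge\frac{\eta'}{32\pi}\,\varrho_1N_J .
\end{equation}
We write $\lesssim$ for an inequality up to a factor that is independent of
$s$, $J$ and $\epsilon$. We will show that
\begin{equation}
  \label{eq:n}
  |n_{IJ}|\lesssim\varrho_1(s)\qquad\text{and}\qquad|n_{IJ}|\lesssim N_J(s).
\end{equation}

For the first bound, note that all factors $D_m$ and $G_n$ which enter
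$n_{IJ}$ are uniformly bounded. There is no constant term. Each term thus
contains a factor that falls at least like $(1+|s|)^{-1/2}$,
$(1+|t|)^{-1/2}$ or $(1+|u|)^{-1/2}$. The angular average of each of these
is at most $2(1+s)^{-1/2}$. At small $s$, the whole bracket in
Eq.~(\ref{eq:final}) is $O(s)$ in the physical region. Together with
$|P_J|\le1$, this gives the first bound. It also gives the second bound for
$J=0$, because $\varrho_1\le\tau$.

For the second bound with $J\ge1$ we go through the terms. Functions of $s$
alone do not contribute. Since $\QQ_J$ decreases with the mass,
\begin{equation}
  \label{eq:Dg}
  \pw{D_m(t)}_J\le2\,\QQ_J(m/2,s)\lesssim
  \int_0^{m/2}dm'\,\varrho_2(m')\,\QQ_J(m',s)\lesssim g_J^{(2)} .
\end{equation}
Hence $D_m(t)$ or $\hat G_2(t)$, multiplied by a bounded function of $s$,
contributes $\lesssim g_J^{(2)}$. The term $\hat G_2(s)\hat G_1(t)$
contributes $\lesssim\tau g_J^{(1)}$. The same holds with $u$ in place of
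$t$. What remains are products $X(t)Y(u)$, where each factor is a constant
plus an integral of $d_m$ over a positive measure. Partial fractions give
\begin{multline}
  \pw{X(t)Y(u)}_J=\int d\mu_X(m)\,Y(-s-m)\,\QQ_J(m,s)\\
  +(-1)^J\int d\mu_Y(m)\,X(-s-m)\,\QQ_J(m,s).
\end{multline}
All our functions are uniformly bounded on the negative axis. By
Eq.~(\ref{eq:Dg}), every integral over the measure of a $D_m$ or of $G_2$ is
therefore $\lesssim g_J^{(2)}$. The measure of $G_1$ occurs only together
with the factor $\hat G_2(-s-m)$, whose modulus is
$\lesssim\tau(s)+\tau(m)$. Since $\varrho_1\tau=\varrho_2$, that integral is
$\lesssim\tau g_J^{(1)}+g_J^{(2)}$. This proves Eq.~(\ref{eq:n}).

We multiply the two bounds in Eq.~(\ref{eq:n}) and compare with
Eq.~(\ref{eq:Imn}). There is a constant $c_*>0$, independent of $s$, $I$,
$J$ and $\epsilon$, such that $\im n_{IJ}\ge c_*|n_{IJ}|^2$. Outside the
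cores, unitarity follows for $\epsilon\le c_*$. On a core,
Eqs.~(\ref{eq:ImD}) and~(\ref{eq:r}) give
\begin{equation}
  \begin{aligned}
  |a_{IJ}|^2&\le\epsilon^2(1+\vartheta)\,r_{IJ}^2\,|D_m|^2
  +\epsilon^2(1+1/\vartheta)\,|n_{IJ}|^2\\
  &\le\epsilon\,r_{IJ}\im D_m+\epsilon\,\im n_{IJ}=\im a_{IJ},
  \end{aligned}
\end{equation}
as soon as $\epsilon(1+1/\vartheta)\le c_*$. The
amplitude~(\ref{eq:final}) is thus admissible for all sufficiently small
$\epsilon$.

Finally we assemble the limits. For $\epsilon\to0$, the bracket in
Eq.~(\ref{eq:final}) tends to $\RR'+\eta'B$, uniformly on bounded sets away
from the poles. Since $\chi$ is even, $\Sigma_m(m+i0)=i\Omega_m$, and so
\begin{equation}
  \label{eq:shape}
  a_{IJ}(m+\epsilon y)-\frac{r_{IJ}(m)}{-y-i\Omega_m}\longrightarrow0
\end{equation}
uniformly in $I$, $J$ and bounded $y$. For each integer $N\ge1$, consider
the set of points with $E^2\le N$ and distance at least $1/N$ from the poles
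of the model. We choose $\eta,x_1,x_2,\eta',x_3$, in this order, so that
$\RR'+\eta'B$ is within $1/N$ of $\amp^\tree$ on this set, and so that the
residues at the $M_k^2$ converge for $N\to\infty$. For distinct masses,
$\bar r_m$ at $m=M_k^2$ then tends to $M_k\Gamma_k$. We can therefore choose
$\Omega_m>\bar r_m$ with $\Omega_m\to M_k\Gamma_k^{\rm tot}$, and let
$\delta\to0$. There are thresholds $\epsilon_N$, decreasing to zero, below
which the $N$th amplitude is admissible and both limits above hold within
$1/N$, the second one for $|y|\le N$. We use the $N$th amplitude for
$\epsilon_{N+1}\le\epsilon<\epsilon_N$. The resulting family satisfies
Eqs.~(\ref{eq:match}), (\ref{eq:let}) and~(\ref{eq:bw}), which completes the
proof.

\section{Summary and Conclusion}
\label{sec:conclusion}

We have classified the simplified models of longitudinal VBS that can be
unitarized at weak coupling without giving up crossing symmetry or
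analyticity. The classification covers any finite set of resonances and any
polynomial contact terms. Conditions (a)--(c) are necessary and sufficient.
No further constraint on these models can therefore be derived from the
three principles of Sec.~\ref{sec:intro} in this limit.

Of the five resonances of~\cite{RKS}, the scalars $\sigma$ and $\phi$, the
vector $\rho$ and the isoscalar tensor $f$ pass. For them, the loss of
crossing symmetry is a property of the $K$-matrix projection and can be
avoided. The isotensor tensor $t$, which has the largest ILC reach quoted
in~\cite{RKS}, does not pass on its own. A benchmark that uses it well above
its mass should include an isoscalar partner that obeys
Eq.~(\ref{eq:pair}). The limiting case is a degenerate pair with equal
partial widths into Goldstone bosons. It has no more parameters than the
model with $t$ alone.

The scope of the result is limited in three ways. First, the construction
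works for sufficiently small coupling. We have not shown that it reaches the
broad resonances used in many LHC studies, and only the obstruction,
Eq.~(\ref{eq:finite}), has been quantified at finite coupling. Second,
unitarity is imposed as an inequality. The continuum $B$ describes inelastic
absorption at all energies, so the coefficient of the logarithm in
Eq.~(\ref{eq:let}) is not the one-loop value of the chiral Lagrangian.
Third, the statement concerns the four-point amplitude. Our amplitudes
contain infinitely many spins at the heavy poles. They also do so at the
vector and tensor poles of the model, where the relative strength of the
additional spins vanishes for $\epsilon\to0$. It is not known whether such
towers can arise in a local theory~\cite{BG}, and amplitudes with more
external legs may impose further conditions. The extension to transverse
modes and to external Higgs bosons is left for future work.

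\end{document}
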